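# Execution Uncertainty and Dependent Tasks: An Impossibility Proof in Two Inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

Porter, Ronen, Shoham and Tennenholtz showed that when agents may fail and tasks depend on one another, no task allocation mechanism is incentive compatible, socially efficient, and individually rational for both the agents and the center. We prove this theorem by comparing two incentive constraints of a single agent. The proof needs no induction and neither rationality condition. It covers any number $n\ge 2$ of agents and every dependency structure in which a valuable task has a prerequisite.

## 1 INTRODUCTION

In fault tolerant mechanism design, a center assigns tasks to agents whose costs and probabilities of success are private, and pays them after seeing which tasks were completed. For independent tasks with additive values, such payments achieve all the usual goals. The central negative result of the framework (Porter et al. 2002, Theorem 5) says that this is no longer possible when one task must wait for another. Our purpose is to give a simpler proof of that result.

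A small example contains the whole idea. A parcel worth 4 must travel over two consecutive legs. Carrier 1 is reliable on both. Carrier 2 offers to do the first leg for a cost of 1 and claims to be reliable, but in fact always loses the parcel.

If carrier 1 declares costs $(0,3)$ for the two legs, an efficient center gives her the whole trip. If she declares $(2,0)$, the center gives the first leg to carrier 2. The parcel is then lost, and carrier 1 does no work. Her real choice is therefore between the whole trip and nothing. Truthfulness requires her to choose the trip when it costs her 3 and to refuse it when it costs her 2. No payments can induce both choices.

After reviewing earlier work and the model, we carry out this argument for all numbers of agents and tasks at once. We then show that the same two inequalities also rule out approximate efficiency.

## 2 RELATED WORK

The closest work is the original proof (Porter et al. 2002). Its base case, with two agents and two tasks, uses five types and three instances. It bounds one payment from above through an auxiliary type and the rationality conditions of an agent and the center. It bounds a second payment from below through individual rationality, and then exhibits a profitable lie. A two-part induction adds further agents and tasks.

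We take from that proof the scenario of an agent who overstates her reliability on a prerequisite. Indeed, two of its types, with costs $(0,4)$ and $(2,1)$ and a task value of 5, would serve in place of ours. Our observation is that the two payments need not be bounded separately, because the incentive constraint in the opposite direction already gives a contradiction. Combining two opposite incentive constraints to cancel payments is a standard device, known as weak monotonicity (Rochet 1987; Nisan & Ronen 2001; Bikhchandani et al. 2006).

Porter et al. also sketch a budget argument for combinatorial valuations, in which two indispensable agents each extract almost the full value from the center. That argument can be adapted to dependent tasks, but it plays the incentive and rationality constraints of both agents against the center's budget. It therefore cannot give Theorem 1 below.

A journal version appeared as (Porter et al. 2008). Zhao, Ramchurn and Jennings (2015) cite it for the incompatibility of truthfulness and efficiency, and point to similar results for uncertain execution times (Stein et al. 2011; Conitzer & Vidali 2014). Ghoneim (2012) reports an impossibility theorem for a single round of allocation, and truthful mechanisms exist if failed tasks can be reassigned (Ghoneim & Rintanen 2011). We have not examined the proofs in the journal version or in these related papers, so our detailed comparison is with the 2002 proof. We claim no priority for the statement that incentive compatibility and efficiency alone conflict.

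## 3 THE MODEL

We use the model of (Porter et al. 2002). There are $n$ agents and $t$ tasks. The private *type* $\theta_i=(p_i,c_i)$ of agent $i$ lists, for every task $j$, a success probability $p_{ij}\in[0,1]$ and a cost $c_{ij}\ge 0$. An *assignment* gives each task to at most one agent.

A task may *depend* on other tasks, its prerequisites, and the dependency relation is acyclic. An assigned task is attempted exactly when all its prerequisites have been completed. An agent bears the cost of each task that she attempts, whether or not she succeeds. She bears no cost for a task that is never attempted.

The vector $\mu\in\{0,1\}^t$ records the completed tasks. The center values it at $V(\mu)=\sum_j v_j\mu_j$, where $v_j\ge0$. *Welfare* is $V(\mu)$ minus all costs incurred.

### 3.1 Mechanisms

A mechanism collects declared types $\hat\theta$, chooses an assignment $A(\hat\theta)$, and after execution pays agent $i$ an amount $R_i(\hat\theta,\mu)$ of either sign. Her utility is this payment minus the costs she incurred. Expected utilities are computed with the *true* probabilities of all agents. Four properties are at issue.

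- *Incentive compatibility (IC).* Whatever the true types and the declarations of the other agents, each agent maximizes her expected utility by declaring her true type.
- *Social efficiency (SE).* When the agents are truthful, the chosen assignment maximizes expected welfare.
- *Individual rationality (IR).* A truthful agent has nonnegative expected utility, whatever the true types and the declarations of the others.
- *Individual rationality for the center (CR).* The total payment never exceeds $V(\mu)$.

Any vector of declarations could be the vector of true types. Hence SE says that $A(\hat\theta)$ always maximizes the *declared welfare*, meaning the expected welfare computed as if $\hat\theta$ were true.

## 4 DEPENDENT TASKS

### 4.1 Exact Efficiency

**Theorem 1** *Let $n\ge2$, and suppose that some task of positive value depends on another task. Then no mechanism satisfies IC and SE.*

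*In particular, for every $n\ge2$ and $t\ge2$, no mechanism for dependent tasks satisfies IC, IR, CR and SE.*

**Proof:** Suppose that a mechanism satisfies IC and SE. Number the tasks so that task 2 has positive value and depends on task 1, and choose the unit of money so that $v_2=4$.

The true types are listed in Table 1, where agent 1 has type $\theta_1$ or $\theta_1'$. Agents $2,\dots,n$ declare truthfully, except that agent 2 claims $p_{21}=1$. All probabilities are 0 or 1, so execution is deterministic.

| | Success probability on every task | Cost of task 1 | Cost of task 2 | Cost of any other task |
|---|---|---|---|---|
| Agent 1, type $\theta_1$ | 1 | 0 | 3 | 0 |
| Agent 1, type $\theta_1'$ | 1 | 2 | 0 | 0 |
| Agents $2,\dots,n$ | 0 | 1 | 1 | 1 |

Table 1: True types in the proof of Theorem 1.

**Assignments.** Let agent 1 declare either of her two types. Giving her every task yields declared welfare at least $\sum_j v_j-3$, while leaving task 2 incomplete yields at most $\sum_j v_j-4$. So, according to the declarations, the chosen assignment completes task 2, and hence task 1. Only agent 1 can complete task 2. Task 1 goes to the cheaper of agents 1 and 2, since both claim to complete it with certainty. This leaves two cases.

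- If agent 1 declares $\theta_1$, she gets tasks 1 and 2. The false claim has no effect on execution, so she attempts both.
- If she declares $\theta_1'$, task 1 goes to agent 2, who does not complete it. Agent 1 then attempts neither task 1 nor task 2, and incurs no cost.

**Payments.** The two types of agent 1 have the same probabilities. The completion vector, and therefore her payment, thus depends only on which type she declares. Call this payment $R$ for $\theta_1$ and $R'$ for $\theta_1'$. Applying IC to type $\theta_1$ and then to type $\theta_1'$ gives

$$R-3\;\ge\;R'\qquad\text{and}\qquad R'\;\ge\;R-2,$$

which is a contradiction. ■

### 4.2 Approximate Efficiency

Changing the numbers gives a further consequence, which is not needed for the theorem above.

**Proposition 2** *Let $n\ge2$ and $\rho>0$. Suppose that task 2 depends on task 1 and is the only task of positive value. Then no deterministic IC mechanism always achieves at least $\rho$ times the optimal expected welfare when agents are truthful.*

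**Proof:** Suppose that one does. Take $M>2$ with $\rho M>2$, and choose the unit of money so that $v_2=M+1$. In Table 1, replace the costs $(0,3)$ and $(2,0)$ by $(0,M)$ and $(M-1,0)$. Keep the declarations of the other agents as before.

Under $\theta_1$, declared welfare 1 is attainable. Any assignment with positive declared welfare completes task 2 and gives both tasks 1 and 2 to agent 1. Under $\theta_1'$, declared welfare $M$ is attainable. Any assignment with declared welfare above 2 gives task 1 to agent 2.

The guarantee therefore forces the same two cases as in Theorem 1. Now IC requires $R-M\ge R'\ge R-(M-1)$, a contradiction. ■

## 5 DISCUSSION & FUTURE WORK

The proof of Theorem 1 uses two declaration vectors and two incentive constraints. No argument from IC and SE can use fewer constraints, because a single one can always be met by paying enough for the truthful declaration. The proof also applies to randomized mechanisms. Efficiency forces every assignment chosen with positive probability to fall under the same two cases, and $R$ and $R'$ become expected payments.

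The hypothesis of Theorem 1 cannot be weakened. If no task of positive value has a prerequisite, the center can discard the worthless tasks. The remaining tasks are independent, and the Multiple Task Mechanism then satisfies all four properties (Porter et al. 2002, Proposition 2).

The contradiction relies on IC holding even when another agent lies, so it is consistent with the equilibrium mechanism of (Porter et al. 2002, Theorem 6). We leave open how much of the optimal welfare a randomized mechanism can guarantee in dominant strategies, since Proposition 2 covers only deterministic ones.
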